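\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\operatorname{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\i}{\mathrm{i}}

\begin{document}

\title{Statistical Skorohod embedding with an unknown L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of an independent random time $T$ from observations of $L_T$ when the real L\'evy process $L$ is unknown as well. Because of subordination, this problem is not identifiable in general. We show that tail conditions restore identifiability, with no parametric assumptions. If $L$ has bounded jumps and $T$ has all exponential moments, the single law of $L_T$ determines both $L$ and $T$ up to the unit of time. For an arbitrary L\'evy process, two consecutive low-frequency increments determine the process and its time change, provided the latter has lighter than Poisson tails and is not of a compound form. This tail threshold is sharp. We construct a consistent estimator of both components and prove that, under a quantitative dependence condition, it attains the minimax rate $1/\log n$.
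\end{abstract}

\noindent\emph{Keywords:} Skorohod embedding problem, time-changed L\'evy processes, identifiability, composition of entire functions, minimax rates.

\section{Introduction}

Belomestny and Schoenmakers, \cite{BS}, posed a statistical version of the Skorohod embedding problem and constructed estimators for it by means of the Mellin and Laplace transforms.

\begin{prob}[Statistical Skorohod Embedding Problem]
Let $L$ be a known L\'evy process and $T\geq0$ an independent random time. Estimate the law of $T$ from independent copies of $L_T$.
\end{prob}

Their estimators require the exact characteristic exponent of $L$. In the main application, a time-changed L\'evy process observed at low frequency, one knows $L$ no better than the time change. This leads to the problem of the present paper.

\begin{prob}[Blind Statistical Skorohod Embedding Problem]\label{blind}
From observations of $L_T$, recover both the L\'evy triplet of $L$ and the law of $T$.
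\end{prob}

The unit of time can never be recovered. A more serious obstacle is that, for any subordinator $S$, the pairs $(L\circ S,T)$ and $(L,S_T)$ produce the same data. Belomestny, \cite{B}, and Belomestny and Trabs, \cite{BT}, use this to show that the one-dimensional model is not identifiable at low frequency. Accordingly, the triplet is estimated there either with a known time change or from two or more independent components sharing one time change.

We show that Problem~\ref{blind} nevertheless has a unique solution in large nonparametric classes. Section~\ref{sec:one} treats i.i.d.\ data and L\'evy processes with bounded jumps. In Section~\ref{sec:two} the L\'evy process is arbitrary, and identification comes from the serial dependence of the times. There we also construct an estimator, find its convergence rate and prove that the rate is optimal.

The closest earlier result is due to Klonecki, \cite{K}. He proved Theorem~\ref{one} for compound Poisson processes with jumps in a finite set of positive integers, where the exponent is a polynomial in $e^{\i u}$. The idea that light tails and dependence can replace the knowledge of a nuisance law comes from Gassiat, Le Corff and Leh\'ericy, \cite{GLL}, who applied it to additive deconvolution. In our problem the unknown functions are composed rather than multiplied, and we use the common right factors of Eremenko and Rubel, \cite{ER}. For an unknown time change, see also Belomestny and Panov, \cite{BP}, on the Blumenthal--Getoor index, and Figueroa-L\'opez, \cite{F}, on high-frequency data.

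\section{Blind statistical Skorohod embedding problem}\label{sec:one}

Let $\psi(u)=-\log\E[e^{\i uL_1}]$, let $\nu$ be the L\'evy measure of $L$, and put $M(w)=\E[e^{wT}]$. Random times are always independent of the process and not a.s.\ zero. The characteristic function of $L_T$ is $M(-\psi(u))$. The objects of a second model carry a tilde. We call $(L,T)$ and $(\tilde L,\tilde T)$ \textit{equivalent} if
\[
\tilde\psi=c\psi\quad\text{and}\quad c\tilde T\sim T\qquad\text{for some }c>0.
\]
Pure drifts $L_t=\mu t$ have to be excluded in this section, since they embed every law on a half-line.

\begin{thm}\label{one}
Let $L$ and $\tilde L$ be L\'evy processes with bounded jumps which are not pure drifts, and let $T$ and $\tilde T$ have finite exponential moments of all orders. If $L_T\sim\tilde L_{\tilde T}$, then the two pairs are equivalent.
\end{thm}

The next statement makes an assumption on the observed law only.

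\begin{cor}\label{cor}
Suppose that $\P(|X|>x)\leq e^{-\epsilon x\log x}$ for some $\epsilon>0$ and all large $x$. Among all L\'evy processes other than pure drifts and all random times, there is at most one pair with $L_T\sim X$, up to equivalence.
\end{cor}

Heavier tails of $T$ can be allowed for jump diffusions. Recall that $T$ is a \textit{generalized Gamma convolution} if
\begin{equation}\label{ggc}
\ell(w):=-\log M(-w)=dw+\int_{(0,\infty)}\log(1+w/t)\,U(dt),\qquad\Re w\geq0,
\end{equation}
with $d\geq0$ and a positive measure $U$. This class contains the Gamma, generalized inverse Gaussian, lognormal, Pareto and positive stable laws, see Bondesson, \cite{Bo}.

\begin{thm}\label{thorin}
Let $L$ and $\tilde L$ have nonzero Gaussian parts and finite L\'evy measures with bounded support. Let $T$ and $\tilde T$ be generalized Gamma convolutions. If $L_T\sim\tilde L_{\tilde T}$, then the two pairs are equivalent.
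\end{thm}

Neither of the two tail conditions in Theorem~\ref{one} can be dropped; compare \cite{K}.

\begin{exmp}\label{gauss}
A Brownian motion stopped at a Poisson time has the law of a compound Poisson process with Gaussian jumps at time $1$. The tails of this law are $O(\exp(-x\sqrt{\log x}))$. So $\log x$ cannot be replaced by $\sqrt{\log x}$ in Corollary~\ref{cor}.
\end{exmp}

\begin{exmp}
Let $P(s)=\theta\sum_{j=1}^{13}(s/2)^j$ with $\theta>1$ such that $P(1)=1$, and let $\psi(u)=1-P(e^{\i u})$. If $T$ has a density proportional to $e^{-t}(1-\cos\beta t)$, then $M(-\psi)=1/(1+\tilde\psi)$, where
\[
(1+\beta^2)\tilde\psi(u)=Q(1)-Q(e^{\i u}),\qquad Q=P^3-6P^2+(12+\beta^2)P.
\]
For $13<j\leq26$, the coefficient of $s^j$ is at least $78\theta^32^{-j}$ in $P^3$ and at most $13\theta^22^{-j}$ in $P^2$. Hence $Q$ has nonnegative coefficients for large $\beta$. Thus $L_T$ is also a different process with bounded jumps, stopped at an exponential time.
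\end{exmp}

\section{Generalised blind problem: dependent times}\label{sec:two}

Now let $(T_j)$ be a stationary sequence of random times, which we call the \textit{clock}. We observe the increments
\[
X_j=L_{T_1+\dots+T_j}-L_{T_1+\dots+T_{j-1}},\qquad j=1,\ldots,n+1.
\]
Write $M(w)=\E[e^{wT_1}]$. The characteristic function of $(X_1,X_2)$ is
\[
\phi(u,v)=\E\bigl[e^{-\psi(u)T_1-\psi(v)T_2}\bigr].
\]

\begin{defi}
The clock is \textit{sub-Poissonian} if $M$ is finite everywhere and $\log\log M(r)=o(r)$ as $r\to\infty$. Such a clock is \textit{compound} if there is a transcendental entire function $h$ for which
\[
h(w)=h(w')\quad\Longrightarrow\quad\E[e^{wT_1}\mid T_2]=\E[e^{w'T_1}\mid T_2]\quad\text{a.s.}
\]
\end{defi}

Bounded clocks are sub-Poissonian, as are those with tails $O(\exp(-t^{1+\delta}))$, $\delta>0$. The basic compound clocks are the random sums of Example~\ref{sums}.

\begin{thm}\label{two}
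Let $L\not\equiv0$ and $\tilde L$ be arbitrary L\'evy processes with sub-Poissonian clocks, and suppose that $(T_j)$ is not compound. If $(X_1,X_2)\sim(\tilde X_1,\tilde X_2)$, then
\[
\tilde\psi=c\psi\quad\text{and}\quad c(\tilde T_1,\tilde T_2)\sim(T_1,T_2)\qquad\text{for some }c>0.
\]
If the whole sequences $(X_j)$ and $(\tilde X_j)$ have the same law, then so do $(T_j)$ and $(c\tilde T_j)$.
\end{thm}

The proof applies without change to processes in $\R^d$. For bounded clocks, the dependence condition can be verified from the observed law.

\begin{prop}\label{rank}
If the clock is bounded and the functions $\phi(\cdot,v)$, $v\in\R$, span an infinite-dimensional space, then the clock is not compound.
\end{prop}

\begin{exmp}
Let $T_{j+1}=\theta T_j+\xi_j$ with $0<\theta<1$ and bounded, nonconstant i.i.d.\ $\xi_j\geq0$. Suppose that $\E[e^{wT_1}-e^{w'T_1}\mid T_2]=0$. Then $\E[(e^{wT_1}-e^{w'T_1})e^{z\theta T_1}]=0$ for all real $z$, so $e^{(w-w')T_1}=1$ a.s. The support of $T_1$ is bounded and infinite, whence $w=w'$. This clock is not compound, and it identifies every L\'evy process.
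\end{exmp}

\begin{exmp}\label{poisson}
The tail condition is sharp. Let $N$ be a Poisson process, $S_t=\eta N_{t/\eta}$ and $L=\tilde L\circ S$ with a Brownian motion $\tilde L$. For any bounded clock $(T_j)$, let $\tilde T_j$ be the corresponding increments of $S$. The two models give the same data and are not equivalent, although $\log\log\tilde M(r)/r\to\eta$ with $\eta>0$ arbitrarily small.
\end{exmp}

\begin{exmp}\label{sums}
Let $T_j=\xi_{j,1}+\dots+\xi_{j,N_j}$, where $(N_j)$ is bounded and stationary and the summands are independent copies of a bounded time $\xi$, independent of $(N_j)$. This includes bounded i.i.d.\ clocks. The clock is compound, with $h(w)=\E[e^{w\xi}]$, and identification fails for a suitable $L$.

Indeed, replace $\xi$ by any other bounded time $\tilde\xi$ and put $g=\tilde h^{-1}\circ h$ near $0$. Take $\psi(u)=\lambda(1-e^{-|u|})$ with small $\lambda$. Then
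\[
\tilde\psi(u):=-g(-\psi(u))=\sum_{k\geq1}\gamma_k(1-e^{-k|u|}),\qquad\gamma_1\asymp\lambda,\quad|\gamma_k|\leq(C\lambda)^k.
\]
The Cauchy density $p$ satisfies $p^{*k}\leq kp$, so $\sum\gamma_kp^{*k}\geq0$ and $\tilde\psi$ is a L\'evy exponent. Since $L_\xi\sim\tilde L_{\tilde\xi}$, the two models give the same data.
\end{exmp}

\subsection{Estimation}

Fix a finite function $\bar M$ on $\R_+$ with $\log\log\bar M(r)=o(r)$. Let $\Theta$ consist of all $\vartheta=(\psi,\pi)$, where $\psi$ is any L\'evy exponent and $\pi$ is a law of $(T_1,T_2)$ with equal marginals, $\E[T_1]=1$ and $M\leq\bar M$ on $\R_+$. Put
\[
\phi_n(u,v)=\frac1n\sum_{j=1}^ne^{\i uX_j+\i vX_{j+1}},\qquad d(\phi,\tilde\phi)=\sup_{u,v}\frac{|\phi(u,v)-\tilde\phi(u,v)|}{1+|u|+|v|}.
\]
Following the minimum distance approach of Neumann and Rei\ss, \cite{NR}, we choose $\vartheta_n=(\psi_n,\pi_n)$ measurably from a countable dense subset of $\Theta$ so that
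\begin{equation}\label{est}
d(\phi_{\vartheta_n},\phi_n)\leq\inf_{\vartheta\in\Theta}d(\phi_\vartheta,\phi_n)+1/n.
\end{equation}

\begin{thm}\label{cons}
Let $(\psi,\pi)\in\Theta$ with $\psi\not\equiv0$, and let the clock be ergodic and not compound. Then, almost surely, $\psi_n\to\psi$ locally uniformly and $\pi_n\to\pi$ weakly.

For an i.i.d.\ clock, suppose instead that $L$ is not a pure drift and has jumps bounded by $a_0$. Restrict \eqref{est} to $v=0$ and to processes with jumps bounded by $a_0$. Then the same convergence holds for $\psi_n$ and for the marginal of $\pi_n$.
\end{thm}

To obtain rates we quantify the dependence. For a polynomial $P$, let $\|P\|$ be the sum of the moduli of its coefficients. For $A\geq2$, let $\mathcal C(A)$ be the class of models with the following properties.
\begin{itemize}
\item[(A1)] $T_j\leq A$, $\E[T_j]=1$ and $\operatorname{Var}\sum_{j=1}^mf(T_j,T_{j+1})\leq Am$ for all $m$ and all measurable $f$ with $|f|\leq1$.
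\item[(A2)] $\max_{|w|\leq k}|\E[P(T_1)e^{wT_2}]|\geq A^{-k}\|P\|$ for all integers $k\geq1$ and all complex polynomials $P$ of degree at most $k$.
\item[(A3)] $|\psi(u)|\leq A|u|^{1/A}$ for $|u|\leq1$, and $\max_{|u|\leq U}|\psi(u)|\geq A^{-1}\log U$ for $U\geq A$.
\end{itemize}
Condition (A2) holds if $\E[P(T_1)\overline{P(T_2)}]\geq A^{-k}\|P\|^2$; a regime-switching example is given in Section~\ref{sec:low}. Condition (A3) covers, for instance, Brownian motion and the stable and Gamma processes. With $M_n$ denoting the estimate of $M$, we use the losses
\[
\Delta_L=\sup_{u\in\R}\frac{|\psi_n(u)-\psi(u)|}{1+u^4},\qquad\Delta_T=\sup_{\tau\in\R}\frac{|M_n(\i\tau)-M(\i\tau)|}{1+\tau^2}.
\]

\begin{thm}\label{up}
Take $\bar M(r)=e^{Ar}$ in \eqref{est}. There are $C,\gamma>0$, depending on $A$ only, such that
\[
\sup_{\mathcal C(A)}\P\bigl(\Delta_L+\Delta_T>C/\log n\bigr)\leq Cn^{-\gamma},\qquad n\geq2.
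\]
\end{thm}

This rate is optimal in minimax sense for each of the two components.

\begin{thm}\label{low}
For all sufficiently large $A$ there is $c>0$ such that, for both $\Delta=\Delta_L$ and $\Delta=\Delta_T$,
\[
\liminf_{n\to\infty}\ \inf\ \sup_{\mathcal C(A)}\P\bigl(\Delta\geq c/\log n\bigr)\geq1/2,
\]
where the infimum runs over all estimators based on $X_1,\ldots,X_{n+1}$.
\end{thm}

\paragraph{Discussion}
The lower bound already holds for the single number $M(\i)$. If $\psi$ is known, Lemma~\ref{beur} shows that this number can be estimated over $\mathcal C(A)$ at a polynomial rate. The logarithm is therefore the cost of not knowing $L$. We do not obtain rates in the i.i.d.\ setting, and the exact tail threshold between Corollary~\ref{cor} and Example~\ref{gauss} remains open.

\section{Applications}

\subsection{Mixture models}
In the mixed compound Poisson model of insurance, only the total claim $L_T$ of each policy is recorded, and $T$ is its unobserved risk level. If claims are bounded and $T$ has all exponential moments, Theorem~\ref{one} recovers the claim size law and the law of the claim intensity from these totals. No claim counts are needed. Similarly, one may add finitely many bounded jumps per unit time to the variance-mean mixtures of \cite{BS}. By Theorem~\ref{thorin}, one marginal law separates these jumps from an unknown mixing law of the form \eqref{ggc}.

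\subsection{Time-changed L\'evy models}
Let $Y_t=L_{\mathcal T(t)}$, where $\mathcal T(t)=\int_0^tV_s\,ds$ for a bounded stationary activity rate $V$ independent of $L$. Suppose that $Y$ is observed at one fixed time step, and that two consecutive increments satisfy the rank condition of Proposition~\ref{rank}. Then the triplet of $L$ and the law of the sampled time change are identified up to scale. Neither a Markov property of $V$ nor moments of $L$ are required.

\section{Proofs}

Auxiliary lemmas and the classical results that we use are stated in the Appendix.

\subsection{Proof of Theorem~\ref{one}}

The functions $\kappa(z)=\log\E[e^{zL_1}]=-\psi(-\i z)$ and $\tilde\kappa$ are entire, of exponential type, and $O(1+|z|^2)$ on the imaginary axis. The functions $M,\tilde M$ are entire and strictly increasing on $\R$, and $M\circ\kappa=\tilde M\circ\tilde\kappa$ on $\C$. It suffices to show that $\tilde\kappa=c\kappa$ with $c>0$, since then $M(w)=\tilde M(cw)$.

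Put $G=\tilde M^{-1}\circ M$ on $[0,\infty)$. For real $x$, the numbers $\kappa(x)$ and $\tilde\kappa(x)$ have the same sign, and
\begin{equation}\label{real}
\tilde\kappa(x)=G(\kappa(x))\quad\text{if }\kappa(x)\geq0.
\end{equation}
For complex $z$, the inequality $|\tilde M(w)|\leq\tilde M(\Re w)$ gives
\begin{equation}\label{ridge}
\kappa(z)=r\geq0\quad\Longrightarrow\quad\Re\tilde\kappa(z)\geq G(r).
\end{equation}
The same holds with the two models interchanged.

Let $a=\max(\{0\}\cup\operatorname{supp}\nu)$. If $a=0$, then $\kappa(x)=O(x^2)$ as $x\to\infty$. If $a>0$, then for each $a'\in(0,a)$ we have
\[
\kappa(z)=\int_{(a',a]}e^{zt}\,\nu(dt)+O(|z|^2e^{a'\Re z}),\qquad\Re z\geq1.
\]
Hence $\kappa(x+\zeta)/\kappa(x)\to e^{a\zeta}$ locally uniformly as $x\to\infty$, and so
\begin{equation}\label{mono}
\kappa'(z)/\kappa(z)\to a\quad\text{as }\Re z\to\infty,\text{ uniformly in horizontal strips.}
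\end{equation}

\textbf{Step 1. Reduction to $a,\tilde a>0$.} If neither process jumps, then $\kappa$ and $\tilde\kappa$ are convex quadratic polynomials with the same real zeros, one of which is $0$. They are then proportional. Otherwise we may assume $a>0$, after interchanging the models or changing the sign of both processes.

Suppose that $\tilde a=0$. Then \eqref{real} gives $G(r)=O(\log^2r)$ as $r\to\infty$. Using \eqref{real} again, we get $\tilde\kappa(x)\leq Cx^2$ as $x\to-\infty$. So $\tilde L$ has no jumps at all, and $\tilde\kappa$ is quadratic with a positive leading coefficient. By \eqref{ridge} with $r=0$, all but finitely many zeros $z_j\neq0$ of $\kappa$ satisfy $|\Im z_j|\leq2|\Re z_j|$. Lemma~\ref{cart}(i), applied to $\psi$, gives $\sum|\Re(1/z_j)|<\infty$ and $\sum1/|z_j|=\infty$. This is a contradiction, so $\tilde a>0$.

\textbf{Step 2. A symmetry of $\tilde M$.} By \eqref{mono}, $\log\kappa$ has a holomorphic inverse $Z$ on a half-strip $\{\Re s\geq s_0,\ |\Im s|\leq10\}$, real on the real axis, with $Z'\to1/a$. Put $g=\tilde\kappa\circ Z$. Then
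\[
\tilde M(g(s))=M(e^s),\qquad g'(s)/g(s)\to\tilde a/a\quad(\Re s\to\infty),
\]
and $g(s)=G(e^s)$ for real $s$. By \eqref{ridge}, $\Re g(s+2\pi\i)\geq g(s)$ for real $s$. Dividing by $g(s)$ and letting $s\to\infty$, we obtain $\cos(2\pi\tilde a/a)=1$. So $\tilde a/a$ is an integer, and by symmetry $\tilde a=a$.

Thus $g'/g\to1$. After increasing $s_0$, the function $g$ maps $\{\Re s>s_0,\ |\Im s|<2\}$ conformally onto a domain containing a sector $\{|w|>r_0,\ |\arg w|<1\}$. Define $\sigma$ on this sector by $\sigma(g(s))=g(s+2\pi\i)$. Then $\tilde M\circ\sigma=\tilde M$ and $\sigma(w)/w\to1$. By Lemma~\ref{sym},
\[
J(s):=g(s+2\pi\i)-g(s)\quad\text{is bounded on }[s_0,\infty).
\]

\textbf{Step 3. The function $G$ is almost linear.} For real $s\geq s_0$ and $j\in\mathbb Z$ put
\[
\gamma_j(s)=\frac1{2\pi}\int_0^{2\pi}g(s+\i\theta)e^{-j(s+\i\theta)}\,d\theta,\qquad\text{so that}\quad\gamma_j'(s)=\frac{J(s)e^{-js}}{2\pi\i}.
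\]
Since $|g(s+\i\theta)|=e^{s+o(s)}$, we have $\gamma_j(s)\to0$ for $j\geq2$. Integration yields $\gamma_0(s)=O(s)$, $\gamma_1(s)=c+O(e^{-s})$ for some $c$, and
\[
|\gamma_j(s)|e^{js}\leq\begin{cases}C/j,&j\geq2,\\ |\gamma_j(s_0)|e^{js_0}+C/|j|,&j<0.\end{cases}
\]
By Parseval's identity,
\[
\int_0^{2\pi}|g(s+\i\theta)-ce^{s+\i\theta}|^2\,d\theta=O(s^2).
\]
As $\gamma_1(s)=(1+o(1))e^{-s}g(s)$, the number $c=\lim G(r)/r$ is real. It is positive, because the same argument shows that $\lim G^{-1}(r)/r$ is finite. By conjugation, the last bound also holds for the integral over $[-2\pi,0]$. The mean value inequality on the unit disc centred at $s$ now gives
\begin{equation}\label{lin}
G(r)=cr+O(\log r),\qquad r\to\infty.
\end{equation}

\textbf{Step 4. Conclusion.} The function $\tilde\kappa-c\kappa$ is $O(1+|x|)$ on $\R$. Where $\kappa\geq0$, this follows from \eqref{real} and \eqref{lin}. Elsewhere both exponents are negative and, by convexity, at least $-C|x|$. By Lemma~\ref{cart}(iii) the difference is a polynomial, so $\tilde\kappa(z)=c\kappa(z)+bz$ with $b\in\R$.

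Suppose that $b\neq0$. Interchanging the models if necessary, we take $b>0$. If $\kappa(x)>0$ for some $x<0$, then $\kappa(x')=\kappa(x)$ for some $x'>0$, and \eqref{real} gives $bx=bx'$, which is absurd. Hence $\E[e^{xL_1}]\leq1$ for all $x<0$, and $L$ is a subordinator, say with drift $d\geq0$. Then
\[
\tilde\kappa(z)/z=b+cd+c\int_0^ae^{zt}\,\nu((t,a])\,dt.
\]
By the Riemann--Lebesgue lemma, this tends to $b+cd>0$ as $z\to\infty$ in $\{\Re z\leq0\}$. But $\tilde\kappa$ has infinitely many zeros by Lemma~\ref{cart}(i), so it has a zero $z$ with $\Re z>0$. There $c\Re\kappa(z)=-b\Re z<0$, contrary to \eqref{ridge} with the models interchanged. Thus $b=0$. \qed

\subsection{Proof of Corollary~\ref{cor}}

The assumption gives $\log\E[e^{xX}]\leq Ce^{C|x|}$. Let $X\sim L_T$ and choose $t_0>0$ with $p=\P(T\geq t_0)>0$. Whenever $\kappa(x)\in[0,\infty]$, we have $\E[e^{xX}]\geq pe^{t_0\kappa(x)}$. So $\kappa(x)\leq C'e^{C|x|}$, which forces bounded jumps. Moreover, $\kappa$ is unbounded above and $M(\kappa(x))<\infty$ for all $x$, so $M$ is finite everywhere. Theorem~\ref{one} therefore applies to any two representations. \qed

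\subsection{Proof of Theorem~\ref{thorin}}

Rescale time so that $\psi(z)=z^2-\i bz+O(1)$ and $\tilde\psi(z)=z^2-\i\tilde bz+O(1)$ in horizontal strips. We must show that $\psi=\tilde\psi$. By continuity, $\ell\circ\psi=\tilde\ell\circ\tilde\psi$ on $\R$. The identity extends to the component $D$ of $\{\Re\psi>0,\ \Re\tilde\psi>0\}$ which contains $(0,\infty)$. The derivative $\ell'(w)=d+\int(w+t)^{-1}U(dt)$ has positive real part in the right half-plane, so $\ell$ is injective there, and so is $\tilde\ell$. Hence
\begin{equation}\label{fib}
\psi(z)=\psi(z')\iff\tilde\psi(z)=\tilde\psi(z'),\qquad z,z'\in D.
\end{equation}

The formula for $\ell'$ also shows that $\ell'(w)/\ell'(r)\to1$ as $w/r\to1$, uniformly in $r>0$. Differentiating the identity, we find $\ell'(u^2)/\tilde\ell'(u^2)\to1$ as $u\to\infty$. Furthermore, $\Im\ell(\psi(u))=\ell'(u^2)(-bu+o(u))$, and likewise for the second model. So $b=\tilde b$, and $\tilde\psi-\psi$ is bounded on $\R$. If neither process jumps, we are done. Otherwise we may assume that $\nu$ charges the negative half-line, so that $a_+>0$ for $f=\psi$ in Lemma~\ref{cart}.

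Fix $\eta>0$ and let $R$ be large. For $u\in[R,2R]$, let $y(u)$ be the first $y>0$ at which
\[
\max\{|\psi(u+\i y)-u^2|,\ |\tilde\psi(u+\i y)-u^2|\}=R^2/2.
\]
At $y=0$ this maximum is less than $R^2/4$. By Lemma~\ref{cart}(ii), $y(u)\leq\eta R$ for a set of $u$ of measure at least $R/2$. The union $W$ of the corresponding segments $[u,u+\i y(u)]$ lies in $D$, and $|\psi|,|\tilde\psi|\leq5R^2$ on $W$. The Cauchy--Schwarz inequality on each segment gives
\[
\iint_W\bigl(|\psi'|^2+|\tilde\psi'|^2\bigr)\geq\frac{R^4}{32\eta}.
\]
By the area formula and \eqref{fib}, the map $(\psi,\tilde\psi)$ has uncountably many fibres with at least $c/\eta$ points, where $c>0$ is an absolute constant.

Lemma~\ref{factor} gives $\psi=f\circ h$ and $\tilde\psi=\tilde f\circ h$ with an entire function $h$ onto $\C$ or $\C\setminus\{0\}$. The exceptional set in that lemma is countable, so $h$ has fibres of arbitrarily large size. Thus $h$ is transcendental.

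Suppose that $h=e^p$. The periodic function $f\circ\exp$ has order at least $1$, while $\psi$ has order $1$. By P\'olya's theorem $p$ is a polynomial, and comparing orders shows that it is affine. Then $\psi$ has a period $\omega\neq0$, contrary to $\psi(u+\omega)-\psi(u)=2\omega u+O(1)$.

So $\tilde f-f$ is entire, and it has order zero by P\'olya's theorem. It is bounded on the unbounded connected set $h(\R)$, hence constant by Wiman's theorem. Evaluating at $h(0)$ gives $\tilde\psi=\psi$, and then $\tilde\ell=\ell$. \qed

\subsection{Proof of Theorem~\ref{two}}

For $v\in\R$ define the entire functions
\[
\Gamma_v(w)=\E\bigl[e^{wT_1-\psi(v)T_2}\bigr],\qquad\tilde\Gamma_v(w)=\E\bigl[e^{w\tilde T_1-\tilde\psi(v)\tilde T_2}\bigr].
\]
We regard them as one family on two copies of $\C$. Lemma~\ref{factor} gives holomorphic maps $h,\tilde h:\C\to S$ with $\Gamma_v=F_v\circ h$ and $\tilde\Gamma_v=F_v\circ\tilde h$.

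Since $\phi=\tilde\phi$, the curve $u\mapsto(-\psi(u),-\tilde\psi(u))$ lies in the set where $\Gamma_v(w)=\tilde\Gamma_v(\tilde w)$ for all $v$. This set is the disjoint union of the closed set $\{h(w)=\tilde h(\tilde w)\}$ and a closed discrete set. The curve is continuous and nonconstant, so
\begin{equation}\label{hh}
h(-\psi(u))=\tilde h(-\tilde\psi(u)),\qquad u\in\R.
\end{equation}
In particular, $S$ is connected. We may thus take $S=\C$ or $\C\setminus\{0\}$, and $h,\tilde h$ are entire.

If $h(w)=h(w')$, then the entire function $z\mapsto\E[(e^{wT_1}-e^{w'T_1})e^{zT_2}]$ vanishes on $-\psi(\R)$, hence everywhere. This means that $\E[e^{wT_1}\mid T_2]=\E[e^{w'T_1}\mid T_2]$. As the clock is not compound, $h$ is a polynomial. By Lemma~\ref{aff} it is affine, and we may assume $h(w)=w$. Then
\[
\tilde M=M\circ\tilde h,\qquad\tilde h(0)=0.
\]

For $r>0$ define $q>0$ by $M(q)=\tilde M(r)$. Jensen's inequality gives $q\leq\log\tilde M(r)/\E[T_1]$. On the disc $|w|<r$ we have $|\tilde M|<\tilde M(r)$, so $\tilde h$ omits the ray $[q,\infty)$ there. By \eqref{koebe}, $|\tilde h|\leq8q$ on $|w|\leq r/2$. The second clock is sub-Poissonian, so $\tilde h$ is of minimal exponential type. Lemma~\ref{aff} gives $\tilde h(w)=w/c$ with $c=\E[T_1]/\E[\tilde T_1]$, and \eqref{hh} becomes $\tilde\psi=c\psi$.

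Finally, if $(X_1,\ldots,X_m)\sim(\tilde X_1,\ldots,\tilde X_m)$, then the entire Laplace transforms of $(T_1,\ldots,T_m)$ and $c(\tilde T_1,\ldots,\tilde T_m)$ agree on $\psi(\R)^m$. They agree everywhere by the identity theorem, applied in each variable. \qed

\subsection{Proof of Proposition~\ref{rank}}

Let $T_1\leq b$, and suppose that the clock is compound with the function $h$. Each $\Gamma_v$ is constant on the fibres of $h$. So $\Gamma_v=F_v\circ h$ with $F_v$ holomorphic on $h(\C)$, which is the plane with at most one point removed.

Suppose that a nonconstant $F_v$ takes the same value at distinct points $\zeta_1,\ldots,\zeta_q$. Since $|\Gamma_v(w)|\leq e^{b|w|}$, Jensen's formula gives $\sum_iN(r,\zeta_i;h)\leq br+O(1)$. If $q$ could be arbitrarily large, then \eqref{smt} and the monotonicity of $\mathsf T(r,h)$ would give $\mathsf T(r,h)=o(r)$. Then $h$ would be of minimal exponential type, and hence affine by Lemma~\ref{aff}, which is false.

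So $q$ is bounded uniformly in $v$. By Picard's theorem, the $F_v$ are rational functions of bounded degree, with poles only at $\infty$ and at the omitted point. They span a finite-dimensional space, and so do the functions $\phi(\cdot,v)=F_v(h(-\psi))$. \qed

\subsection{Proof of Theorem~\ref{cons}}

The sequence $(X_j)$ is a factor of the product of the clock and an i.i.d.\ sequence, and so it is ergodic. Almost surely, the empirical law of the pairs converges weakly. Then $d(\phi_n,\phi)\to0$ and $d(\phi_{\vartheta_n},\phi)\to0$. We fix such an outcome.

The bound $\bar M$ makes the laws $\pi_n$ tight and uniformly integrable. As their means equal $1$, we have $\pi_n(1/2\leq T_1\leq b)\geq p$ for some fixed $b,p>0$. Let $L^{(n)}$ have the exponent $\psi_n$. The fitted laws of $X_1$ are tight. So for $\epsilon<1/6$ there are $K$ and $t_n\in[1/2,b]$ with $\P(|L^{(n)}_{t_n}|>K)\leq\epsilon$ for all $n$. For $|u|\leq\epsilon/K$ this gives $|1-e^{-t_n\psi_n(u)}|\leq3\epsilon$ and, by continuity, $|\psi_n(u)|\leq12\epsilon$. Hence the laws of $L^{(n)}_1$ are tight.

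Every limit point of $(\vartheta_n)$ belongs to $\Theta$ and produces the characteristic function $\phi$. By Theorem~\ref{two} and the normalization of the mean, it equals $(\psi,\pi)$.

In the i.i.d.\ case, a limit process $\tilde L$ has jumps bounded by $a_0$, and Theorem~\ref{one} applies unless $\tilde L$ is a pure drift. In that event $X_1$ would be a multiple of a sub-Poissonian time, say $X_1\geq0$. Then $L$ would be a subordinator with jumps, and $\log\E[e^{xX_1}]\geq\kappa(x)$ would grow exponentially, a contradiction. \qed

\subsection{Proof of Theorem~\ref{up}}

The main point is a stability estimate. All constants depend on $A$ only.

\begin{prop}\label{stab}
Let $(\psi,\pi)$ come from $\mathcal C(A)$ and let $(\tilde\psi,\tilde\pi)\in\Theta$, where $\bar M(r)=e^{Ar}$. If $\epsilon$ is small enough and $|\phi-\tilde\phi|\leq\epsilon$ on $[0,1/\epsilon]^2$, then the losses between the two models satisfy $\Delta_L+\Delta_T\lesssim1/\log(1/\epsilon)$.
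\end{prop}

\begin{proof}
Note that $\tilde T_j\leq A$. Let $\rho\in(0,1/2)$ be a small constant, to be fixed in Step 4. The constants $C_1,\ldots,C_4\geq1$ do not depend on $\rho$. Let $k$ be the largest power of $2$ with $k\leq A^{-1}\log(1/\epsilon)$ and $\epsilon\leq\rho^k$. Put
\[
z(u)=-\psi(u)/k,\qquad\tilde z(u)=-\tilde\psi(u)/k.
\]
By (A3), the curve $z([0,1/\epsilon])$ joins $0$ to the unit circle. Let $u_1$ be the first $u>0$ with $|z(u)|=\rho$.

\textbf{Step 1. Powers of $z$ are almost entire functions of $\tilde z$.} Let $\deg P\leq k$. The function $\E[P(T_1)e^{wT_2}]$ is bounded by $A^ke^{2Ak}\|P\|$ for $|w|\leq2k$. Condition (A2) and Lemma~\ref{beur} imply
\[
\max_{0\leq v\leq1/\epsilon}\bigl|\E[P(T_1)e^{-\psi(v)T_2}]\bigr|\geq C_1^{-k}\|P\|.
\]
By the Hahn--Banach theorem there are complex measures $\lambda_0,\ldots,\lambda_k$ on $[0,1/\epsilon]$, of total variation at most $C_1^k$, with
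\[
\int\E[T_1^le^{-\psi(v)T_2}]\,\lambda_j(dv)=\delta_{lj}\,j!\,k^{-j},\qquad0\leq l,j\leq k.
\]
Define $F_j(\zeta)=\int\Gamma_v(k\zeta)\lambda_j(dv)$ and $\tilde F_j(\zeta)=\int\tilde\Gamma_v(k\zeta)\lambda_j(dv)$. Both are entire and bounded by $C_2^k$ for $|\zeta|\leq2$. The function $F_j(\zeta)-\zeta^j$ vanishes to order $k+1$ at $0$. Also $|F_j(z(u))-\tilde F_j(\tilde z(u))|\leq C_1^k\epsilon$ for $0\leq u\leq1/\epsilon$. The Schwarz lemma yields
\begin{equation}\label{pow}
|\tilde F_j(\tilde z(u))-z(u)^j|\leq(C_3\rho)^k,\qquad0\leq u\leq u_1,\quad0\leq j\leq k.
\end{equation}
We require $C_3\rho\leq1/e$.

\textbf{Step 2. The curve $\tilde z$ is not short.} Suppose that $|\tilde z|<\rho^2$ on $[0,u_1]$, and put $m=k/2$. On $|\zeta|\leq\rho^2$, each $\tilde F_j$ is within $2(C_2\rho)^k$ of its Taylor polynomial of degree $m-1$. These polynomials, for $j=0,\ldots,m$, are linearly dependent. By \eqref{pow} there is a polynomial $P$ with $\deg P\leq m$, $\|P\|=1$ and $|P(z(u))|\leq(C_4\rho)^k$ on $[0,u_1]$. Lemma~\ref{cheb} gives $(\rho/12)^{k/2}\leq(C_4\rho)^k$, which is false for small $\rho$. So there is a first $u_2\leq u_1$ with $|\tilde z(u_2)|=\rho^2$.

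\textbf{Step 3. The function $H=\tilde F_1$ is bounded.} By \eqref{pow}, $|\tilde F_j^2-\tilde F_{2j}|\leq4(C_3\rho)^k$ on $\tilde z([0,u_2])$ for $2j\leq k$. This difference is at most $2C_2^{2k}$ for $|\zeta|\leq2$. By Lemma~\ref{beur} it is at most $1$ on $|\zeta|\leq\rho^2$, if $\rho$ is small. So the numbers $s_j=\max_{|\zeta|\leq\rho^2}|\tilde F_j|$ satisfy $s_{2j}\geq s_j^2-1$. If $s_1\geq2$, induction over the powers of $2$ gives $s_k-1\geq(s_1-1)^k$. Since $s_k\leq C_2^k$, in all cases
\begin{equation}\label{H}
|H(\zeta)|\leq1+C_2,\qquad|\zeta|\leq\rho^2.
\end{equation}

\textbf{Step 4. Normalization.} Put $D(\zeta)=\tilde M(k\zeta)-M(kH(\zeta))$. By \eqref{H}, $|D|\leq2e^{A(1+C_2)k}$ on $|\zeta|\leq\rho^2$. The derivative $M'$ is bounded on every left half-plane, so \eqref{pow} gives $|D|\leq\epsilon+Ck(C_3\rho)^k$ on $\tilde z([0,u_2])$. For small $\rho$, Lemma~\ref{beur} yields
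\begin{equation}\label{D}
|D(\zeta)|\leq e^{-k},\qquad|\zeta|\leq\rho^2/2.
\end{equation}
We now fix $\rho$, so that $k\asymp\log(1/\epsilon)$. By \eqref{pow}, $|H(0)|\leq e^{-k}$. From $D'(0)=O(e^{-k})$ and $M'(0)=\tilde M'(0)=1$ we get $H'(0)=1+O(ke^{-k})$. Together with \eqref{H} and the Schwarz lemma, this gives
\begin{equation}\label{near}
|kH(w/k)-w|\lesssim(1+|w|^2)/k,\qquad|w|\leq\rho^2k.
\end{equation}

By \eqref{D} and \eqref{near}, $|\tilde M(\i\tau)-M(\i\tau)|\lesssim(1+\tau^2)/k$ for $\tau^2\leq k$. For larger $|\tau|$ this bound is trivial. So $\Delta_T\lesssim1/k$.

By \eqref{pow} and \eqref{near}, $|\psi-\tilde\psi|\lesssim(1+|\tilde\psi|^2)/k$ on $[0,u_2]$. For large $k$, continuity then shows that $|\tilde\psi|\leq A+1$ on $[0,1]$. As $|\psi|^{1/2}$ and $|\tilde\psi|^{1/2}$ are subadditive, $|\psi(u)|+|\tilde\psi(u)|\lesssim1+u^2$ for all $u$. Hence $|\psi(u)-\tilde\psi(u)|\lesssim(1+u^4)/k$ for $|u|\leq u_2$. The same holds for $|u|>u_2$, because there $\rho^2k=|\tilde\psi(u_2)|\lesssim1+u^2$.
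\end{proof}

It remains to bound $d(\phi_n,\phi)$. Given the clock, the summands of $\phi_n$ are $1$-dependent. With (A1) this gives $\operatorname{Var}\phi_n(u,v)\leq(A+3)/n$. Let $N=n^{1/6}$. The complement of $[-N,N]^2$ contributes at most $2/N$ to $d(\phi_n,\phi)$. On a grid of mesh $1/N$ in this square, the expected maximum of $|\phi_n-\phi|$ is $O((N^4/n)^{1/2})=O(1/N)$. Moving to the nearest grid point changes $\phi_n$ by at most
\[
\frac1n\sum_{j=1}^n\min\{2,(|X_j|+|X_{j+1}|)/N\},
\]
and changes $\phi$ by at most the expectation of this quantity. From $|1-\phi(u,0)|\leq|\psi(u)|$ and (A3) we have $\P(|X_1|>x)\lesssim x^{-1/A}$, so this expectation is $O(N^{-1/A})$.

Thus $\E\,d(\phi_{\vartheta_n},\phi)\lesssim n^{-1/(6A)}$. Put $\epsilon=n^{-1/(24A)}$. By Markov's inequality, $d(\phi_{\vartheta_n},\phi)\leq\epsilon^2/3$ outside an event of probability $O(\epsilon^2)$, and then Proposition~\ref{stab} applies. \qed

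\subsection{Proof of Theorem~\ref{low}}\label{sec:low}

We perturb a model as in Example~\ref{poisson}. Let $(T_j)$ be the stationary chain which at each step keeps its value with probability $1/2$ and is otherwise redrawn uniformly from $[0,2]$. Let $\eta=1/\log n$ and $S_t=t/2+\eta N_{t/(2\eta)}$, so that
\[
\E[e^{zS_t}]=e^{tK(z)},\qquad K(z)=\frac z2+\frac{e^{\eta z}-1}{2\eta}.
\]
Given $(T_j)$, let the $Z_j$ be independent with the laws of $S_{T_j}$.

The first model has the exponent $\psi_0(u)=-K(-u^2)$ and the clock $(T_j)$. It gives the same data as the exponent $\psi_1(u)=u^2$ with the unbounded clock $(Z_j)$.

The second model has the exponent $\psi_1$ and a bounded modification $(T_j')$ of $(Z_j)$. For a large constant $b$, put $Z_j^*=Z_j$ if $Z_j\leq b$, and $Z_j^*=\E[Z_1\mid Z_1>b]$ otherwise. Then $\E[Z_j^*]=1$, and $Z_j^*\leq b+3$ by the strong Markov property of $S$. Mark each run of equal values of $(T_j)$ independently with probability $p=n^{-2}$. Set $T_j'=T_j$ on the marked runs and $T_j'=Z_j^*$ on the others.

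Since $\E[e^{S_2/\eta}]=n^e$, we have
\begin{equation}\label{tail}
\E\bigl[(S_2+3)^{\log n};\,S_2>b\bigr]\leq n^{e-b+\log(b+3)}.
\end{equation}
For large $b$, the first $n+1$ terms of $(Z_j)$ and $(T'_j)$ thus coincide with probability $1-O(1/n)$. So the total variation distance between the two laws of the data tends to $0$. On the other hand,
\[
\psi_1(1)-\psi_0(1)=\frac\eta4+O(\eta^2),\qquad\E[e^{\i T_1'}]-\E[e^{\i T_1}]=-\frac\eta4\,\E[T_1e^{\i T_1}]+O(\eta^2),
\]
and $\E[T_1\sin T_1]>0$. Le Cam's two-point argument proves the theorem, once both models are shown to lie in $\mathcal C(A)$ with $A$ independent of $n$.

Condition (A3) is clear. Condition (A1) holds because both clocks regenerate with probability $1/2$ at each step. For (A2), Cauchy's estimate gives $|\E[P(T_1)T_2^j]|\leq\max_{|w|\leq k}|\E[P(T_1)e^{wT_2}]|$ for $j\leq k$ and any bounded clock. So it suffices to prove $\E[P(T_1)\overline{P(T_2)}]\geq C^{-k}\|P\|^2$ for both clocks. Expansion in Legendre polynomials gives
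\begin{equation}\label{leg}
\E|P(T_1)|^2\geq C^{-k}\|P\|^2,\qquad\deg P\leq k.
\end{equation}
This settles the first model, where $\E[P(T_1)\overline{P(T_2)}]\geq\frac12\E|P(T_1)|^2$. In the second model,
\[
\E\bigl[P(T_1')\overline{P(T_2')}\bigr]\geq\frac p2\,\E|P(T_1)|^2+\frac{1-p}2\,\E|Q^*(T_1)|^2,\qquad Q^*(t)=\E[P(Z_1^*)\mid T_1=t].
\]
If $k\geq\log n$, the first term suffices, since $p\geq e^{-2k}$.

Let $k<\log n$, and consider the polynomial $Q(t)=\E[P(S_t)]$. For an absolute constant $c\in(0,1)$, the inverse $K^{-1}$ is holomorphic on $|w|\leq c/\eta$ with $|K^{-1}(w)|\leq2|w|$. The polynomial $P_j(x)=\partial_w^je^{xK^{-1}(w)}|_{w=0}$ has degree $j$ and satisfies $\E[P_j(S_t)]=t^j$. Cauchy's estimate on $|w|=ck$ gives $\|P_j\|\leq j!\,(ck)^{-j}e^{2ck}\leq C^k$ for $j\leq k$. Hence $\|P\|\leq C^k\|Q\|$. By \eqref{leg}, with an absolute constant $C_0$,
\[
(\E|Q(T_1)|^2)^{1/2}\geq C_0^{-k}\|P\|\geq n^{-\log C_0}\|P\|.
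\]
By \eqref{tail}, $|Q-Q^*|\leq2n^{e-b+\log(b+3)}\|P\|$ on $[0,2]$. For large $b$ this is at most $\frac12n^{-\log C_0}\|P\|$, and (A2) follows. \qed

\section{Appendix}

We first list the classical results used above.

\begin{lem}[{\cite[Lectures 6, 16, 17]{L}}]\label{cart}
Let $f\not\equiv0$ be entire, of exponential type and polynomially bounded on $\R$. Put $a_\pm=\limsup_{y\to\infty}y^{-1}\log|f(\pm\i y)|$.
\begin{itemize}
\item[(i)] The zeros $z_j\neq0$ of $f$ satisfy $\sum|\Im(1/z_j)|<\infty$, and their number in $|z|\leq r$ is $(a_++a_-)r/\pi+o(r)$.
\item[(ii)] As $R\to\infty$, $R^{-1}\log|f(Rz)|\to a_+\Im z$ in measure on bounded subsets of the upper half-plane.
\item[(iii)] If $f$ is of minimal type, or is also polynomially bounded on $\i\R$, then $f$ is a polynomial.
\end{itemize}
\end{lem}

\textit{P\'olya's theorem} states that if $f,h$ are entire, $h$ is transcendental and $f\circ h$ has finite order, then $f$ has order zero. \textit{Wiman's theorem} implies that a nonconstant entire function of order less than $1/2$ is unbounded on every unbounded connected set. For a transcendental entire $h$ with Nevanlinna characteristic $\mathsf T(r,h)$ and distinct $\zeta_1,\ldots,\zeta_q\in\C$, the second main theorem gives
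\begin{equation}\label{smt}
(q-1-o(1))\,\mathsf T(r,h)\leq\sum_{i=1}^qN(r,\zeta_i;h)
\end{equation}
outside a set of $r$ of finite measure. See \cite{Boas,Ha} for these results. If a holomorphic $f$ maps the unit disc into a simply connected domain $\Omega\neq\C$, then Koebe's theorems and subordination give
\begin{equation}\label{koebe}
|f(z)-f(0)|\leq4\operatorname{dist}(f(0),\partial\Omega)\,|z|/(1-|z|)^2.
\end{equation}
The next lemma combines the two-constants theorem with Beurling's projection theorem, \cite[Chapter III]{GM}.

\begin{lem}\label{beur}
There is an absolute constant $\theta\in(0,1)$ with the following property. Let $f$ be holomorphic with $|f|\leq B$ on $|z|\leq2r$, and let $|f|\leq\delta$ on a curve joining $0$ to $|z|=r$. Then $|f|\leq\delta^\theta B^{1-\theta}$ on $|z|\leq r$.
\end{lem}

\begin{lem}\label{cheb}
If $\deg P\leq m$ and $\rho\leq1$, then $\max|P|\geq(\rho/12)^m\|P\|$ on every curve in $|z|\leq\rho$ which joins $0$ to $|z|=\rho$.
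\end{lem}

\begin{proof}
Write $P=p\prod(z-z_i)$, so that $\|P\|\leq|p|\prod(1+|z_i|)$. If $|z_i|\geq2$, then $|z-z_i|\geq(1+|z_i|)/3$ on the curve. The other roots, say $l$ in number, have $1+|z_i|\leq3$. For them $\prod|z-z_i|\geq\prod\bigl||z|-|z_i|\bigr|$, and by Chebyshev's theorem the last product is at least $(\rho/4)^l$ for some $|z|\in[0,\rho]$.
\end{proof}

In the next two lemmas, $M(w)=\E[e^{wT}]$ is entire and $T\geq0$ is not a.s.\ zero.

\begin{lem}\label{sym}
Let $\sigma$ be holomorphic on $\{|w|>r_0,\ |\arg w|<1\}$, with $M\circ\sigma=M$ and $\sigma(w)/w\to1$ as $w\to\infty$. Then $\sigma(r)-r$ is bounded on $[2r_0,\infty)$.
\end{lem}

\begin{proof}
Put $v(w)=\sigma(w)-w$ and $V=V(r)=\max\{1,\max_{[2r_0,r]}|v|\}$, so that $V=o(r)$. By Cauchy's estimates, $v'=o(1)$ and $v'''=o(r^{-2})$ on $|w-r|\leq r/2$. Evaluate Taylor's formula about $r$ at the points $r-t$ and $r-2t$, where $t=V^{1/3}r^{2/3}$. For large $r$ this gives
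\[
|v'(r)|\lesssim V^{2/3}r^{-2/3},\qquad|v''(r)|\lesssim V^{1/3}r^{-4/3}.
\]
The map $w\mapsto r-v(w)$ is a contraction of the disc $|w-r|\leq2V$. Its fixed point $w$ satisfies $\sigma(w)=r$ and, by these bounds,
\[
w-r=-v(r)+v(r)v'(r)+O(V^{7/3}r^{-4/3}).
\]
Now $M(\sigma(r))=M(r)=M(w)$. Since $|M(z)|\leq M(\Re z)$ and $M$ is strictly increasing, both $\sigma(r)$ and $w$ have real part at least $r$. Writing $v(r)=p+\i q$, we obtain
\[
0\leq p\leq pp'-qq'+CV^{7/3}r^{-4/3}.
\]
Hence, for large $r$,
\[
\tfrac12(|v|^2)'=pp'+qq'\leq p(2p'-1)+CV^{7/3}r^{-4/3}\leq CV^{7/3}r^{-4/3}.
\]
The locally Lipschitz function $V$ therefore satisfies $V'\leq CV^{4/3}r^{-4/3}$ almost everywhere. Integrating from a large $r_1$, we get $V(r)^{-1/3}\geq V(r_1)^{-1/3}-Cr_1^{-1/3}$ for all $r\geq r_1$. The right-hand side is positive for large $r_1$, because $V(r_1)=o(r_1)$.
\end{proof}

\begin{lem}\label{aff}
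Let $M=F\circ h$, where $h$ is entire of minimal exponential type and $F$ is holomorphic on $h(\C)$. Then $h$ is affine.
\end{lem}

\begin{proof}
A nonconstant function of minimal exponential type omits no value, so $F$ is entire. Since $M(r)\to\infty$, the curve $h([1,\infty))$ tends to infinity. It does not meet $h(\{\Re w<1\})$, where $|F|<M(1)$. So $h$ maps this half-plane into a simply connected proper subdomain of $\C$. Transferring \eqref{koebe} to the half-plane gives $|h(\i y)|\lesssim1+y^4$. By Lemma~\ref{cart}(iii), $h$ is a polynomial.

If $\deg h\geq2$, the mean $w_0$ of the roots of $h(w)=\zeta$ does not depend on $\zeta$. For every $\zeta$, some root has real part at most $\Re w_0$. Then $|F|\leq M(\Re w_0)$ on $\C$, and $F$ is constant, which is impossible.
\end{proof}

The last lemma is a version of the common right factor theorem of \cite{ER}. We need it for two copies of the plane, and so include a proof.

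\begin{lem}\label{factor}
Let $\mathcal X$ be the disjoint union of one or two copies of $\C$. Let $\Gamma=(\Gamma_v)$ be a family of holomorphic functions on $\mathcal X$, one of which, $\Gamma_0$, is nonconstant on each copy. There are a possibly disconnected Riemann surface $S$, a holomorphic surjection $h:\mathcal X\to S$ and holomorphic functions $F_v$ on $S$ such that $\Gamma_v=F_v\circ h$ and the set
\[
\{(x,y):\Gamma(x)=\Gamma(y),\ h(x)\neq h(y)\}
\]
has no accumulation point in $\mathcal X^2$. If $S$ is connected, it is isomorphic to $\C$ or $\C\setminus\{0\}$.
\end{lem}

\begin{proof}
Call a holomorphic family $E=(E_v)$ on a disc an \textit{element} if $E_0$ is nonconstant and $s\mapsto E(s)$ is injective. We need two local facts.

(a) Near each point, $\Gamma=E\circ\chi$ with an element $E$ and a holomorphic $\chi$. Indeed, choose a local coordinate with $\Gamma_0=c+t^m$. The $m$th roots of unity $\omega$ with $\Gamma(\omega t)\equiv\Gamma(t)$ form a group, of order $l$ say. For each of the other roots, $\Gamma(\omega t)\neq\Gamma(t)$ for small $t\neq0$. So $\chi(t)=t^l$ will do.

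(b) Let $E,E^*$ be elements with $E(s_n)=E^*(s_n^*)$, where $s_n\to s$, $s_n^*\to s^*$ and $s_n\neq s$. Then the germs $(E,s)$ and $(E^*,s^*)$ differ by a conformal change of parameter. Indeed, take coordinates centred at $s$ and $s^*$ in which $E_0(\zeta)=c+\zeta^m$ and $E_0^*(\zeta)=c+\zeta^{m^*}$. Along a subsequence, $s_n=t_n^{m^*}$ and $s_n^*=\omega t_n^m$ with a fixed root of unity $\omega$. So $E(t^{m^*})\equiv E^*(\omega t^m)$. Injectivity forces $m=m^*$, and then $E(\zeta)\equiv E^*(\omega\zeta)$.

Consider all germs of elements modulo conformal changes of parameter. The maps $s\mapsto[E,s]$ are compatible charts on this set, and the resulting surface is Hausdorff by (b). Put $F_v([E,s])=E_v(s)$ and $h(x)=[E,\chi(x)]$, with $E,\chi$ as in (a). By (b), $h$ is well defined. It is holomorphic and open, and we let $S=h(\mathcal X)$.

Suppose that distinct pairs $(x_n,y_n)$ with $\Gamma(x_n)=\Gamma(y_n)$ converge to $(x,y)$. By (a) and (b), the same element can be used near $x$ and near $y$. Its injectivity gives $h(x_n)=h(y_n)$ for large $n$, which proves the claim on accumulation points. Finally, a connected $S$ is not compact, as $F_0$ is nonconstant. It is not covered by the disc, by Liouville's theorem. The uniformization theorem leaves $\C$ and $\C\setminus\{0\}$.
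\end{proof}

\begin{thebibliography}{99}
\bibitem{B} D. Belomestny. Statistical inference for time-changed L\'evy processes via composite characteristic function estimation. \emph{Ann. Statist.}, 39:2205--2242, 2011.
\bibitem{BP} D. Belomestny and V. Panov. Estimation of the activity of jumps in time-changed L\'evy models. \emph{Electron. J. Statist.}, 7:2970--3003, 2013.
\bibitem{BS} D. Belomestny and J. Schoenmakers. Statistical Skorohod embedding problem and its generalizations. arXiv:1407.0873, 2014.
\bibitem{BT} D. Belomestny and M. Trabs. Low-rank diffusion matrix estimation for high-dimensional time-changed L\'evy processes. arXiv:1510.04638, 2015.
\bibitem{Boas} R. P. Boas. \emph{Entire Functions}. Academic Press, 1954.
\bibitem{Bo} L. Bondesson. \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Springer, 1992.
\bibitem{ER} A. Eremenko and L. A. Rubel. The arithmetic of entire functions under composition. \emph{Adv. Math.}, 124:334--354, 1996.
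\bibitem{F} J. E. Figueroa-L\'opez. Nonparametric estimation of time-changed L\'evy models under high-frequency data. \emph{Adv. Appl. Probab.}, 41:1161--1188, 2009.
\bibitem{GM} J. B. Garnett and D. E. Marshall. \emph{Harmonic Measure}. Cambridge University Press, 2005.
\bibitem{GLL} \'E. Gassiat, S. Le Corff and L. Leh\'ericy. Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Ann. Statist.}, 50:303--323, 2022.
\bibitem{Ha} W. K. Hayman. \emph{Meromorphic Functions}. Clarendon Press, 1964.
\bibitem{K} W. Klonecki. Mixtures and characteristic functions. \emph{Proc. Natl. Acad. Sci. USA}, 65:831--836, 1970.
\bibitem{L} B. Ya. Levin. \emph{Lectures on Entire Functions}. American Mathematical Society, 1996.
\bibitem{NR} M. H. Neumann and M. Rei\ss. Nonparametric estimation for L\'evy processes from low-frequency observations. \emph{Bernoulli}, 15:223--248, 2009.
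\end{thebibliography}

\end{document}
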